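\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{smallcaps}{\medskipamount}{\medskipamount}{\itshape}{}%
  {\scshape}{.}{\newline}{}
\theoremstyle{smallcaps}
\newtheorem*{thmO}{Theorem O}
\newtheorem*{thmOp}{Theorem O$'$}
\newtheorem*{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Cs}{\mathcal C_{\mathcal M}^*}
\newcommand{\CA}{\mathcal C_{A}}
\newcommand{\CAA}{\mathcal C_{A|A}}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\rl}{\rho_{\mathrm l}}
\newcommand{\rr}{\rho_{\mathrm r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
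\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf AN ELEMENTARY PROOF OF THE BLOCK DECOMPOSITION\\[1mm]
OF BIMODULE FUSION ALGEBRAS}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}{\bf Abstract}\\[1mm]
The complexified Grothendieck ring of bimodules over a nondegenerate algebra in
a modular tensor category is a sum of matrix algebras whose sizes are given by
braided induction. This was conjectured by Ostrik and proved by Fuchs, Runkel
and Schweigert. We give a short self-contained proof, modelled on the
computation of the centre of a tensor product of two ordinary algebras. It
needs no topological field theory, no Drinfeld centre or tube algebra, no
Frobenius structure, and no pivotal structure on the category of bimodules.
\end{quote}


\subsection*{Introduction}

The fusion rules of a modular tensor category $\C$ are diagonalized by its
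$s$-matrix. Those of a category that is Morita equivalent to $\C$ need not
commute, and can in general only be brought into block form. The sizes of the
blocks are given by the following theorem of Fuchs, Runkel and Schweigert
\cite{FRS}.

\begin{thmO}
Suppose that $\M$ is a semisimple, indecomposable and nondegenerate module
category over a modular tensor category $\C$, and write $\Cs$ for its category
of module endofunctors. Then, as $\CC$-algebras,
\begin{equation}\label{main}
  K_0(\Cs)\ot_{\mathbb Z}\CC\;\cong\;\bigoplus_{i,j\in I}
  \End_\CC\big(\Hom_{\Cs}(\alpha^+(U_i),\alpha^-(U_j))\big)\,.
\end{equation}
\end{thmO}

The objects $U_i$, $i\in I$, represent the simple objects of $\C$, and
$\alpha^\pm\colon\C\to\Cs$ are the two braided-induction functors; definitions
are recalled in section 1. We denote the dimension of the morphism space
in \eqref{main} by $z_{i,j}$.

\medskip

For categories that come from subfactors the result is due to B\"ockenhauer,
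Evans and Kawahigashi \cite[Theorem 6.8]{BEK}. Ostrik proposed a categorical
version in \cite[Claim 5.3]{Os1}. The proof in \cite{FRS} constructs an algebra
map by graphical calculus for Frobenius algebras. For its bijectivity it relies
on two results that had been obtained with three-dimensional topological field
theory, \cite[Proposition 2.8]{FFRS} and \cite[Remark 5.19(ii)]{TFT1}. Another
topological treatment has since been given in \cite{LMWW}.

The shortest earlier derivation known to us \cite[Example 2.17]{Os2} combines
three theorems about the Drinfeld centre $\mathcal Z$. These are the equivalence
$\mathcal Z(\C)\simeq\C\boxtimes\C^{\rm rev}$ \cite[Theorem 7.10]{Mu}, the Morita
invariance of $\mathcal Z$ \cite{Sb}, and the identification of the fusion
algebra of a spherical fusion category with the endomorphism algebra of the
central object induced from $\one$ (see \cite[Corollary 2.16]{Os2}, and
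\cite{Sh} for a canonical isomorphism). Before the last of these can be applied,
one must also equip $\Cs$ with a pivotal structure.

\medskip

The proof in this note quotes none of these results. Its model is the equality
\begin{equation}\label{model}
  Z(A\ot A^{\rm op})=Z(A)\ot Z(A)
\end{equation}
for an algebra $A$ over a field. The left hand side is the space of natural
endomorphisms of the identity functor on $A$-bimodules, and the equality holds
because $\ker(\partial\ot\id)\cap\ker(\id\ot\bar\partial)=
\ker\partial\ot\ker\bar\partial$ for any two linear maps $\partial,\bar\partial$.
We show that invertibility of $s$ lets the same argument run inside $\C$. Taking
traces in $\C$ then turns the analogue of \eqref{model} into \eqref{main}.

Section 1 fixes notation and derives the one consequence of nondegeneracy that
we use. Section 2 contains the proof; it also recovers the block form of the
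fusion rules. Section 3 compares the steps of the proof with earlier work.


\section{Algebras, bimodules and traces}

\subsubsection*{Modular tensor categories}

Throughout, $\C$ is a semisimple $\CC$-linear ribbon category, taken to be
strict, with finitely many simple objects $U_i$ up to isomorphism, among them
$U_0=\one$. We abbreviate the object $U\ot V$ to $UV$. The braiding is $c$, the
double braiding is $\mu_{W,U}:=c_{U,W}\circ c_{W,U}$, and the dualities are
\[
  b_U\colon\one\to UU^\vee,\quad d_U\colon U^\vee U\to\one,\quad
  \tilde b_U\colon\one\to U^\vee U,\quad \tilde d_U\colon UU^\vee\to\one .
\]
We assume that $\C$ is \emph{modular}, meaning that the matrix
$s_{k,i}=\tr\mu_{U_k,U_i}$ is invertible.

All traces and dimensions of objects are taken in $\C$, also for modules and
bimodules. We use their standard properties \cite[Chapter 2]{BK}: the trace is
cyclic, it is unchanged by dualizing and by taking left or right partial traces,
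and $\dim U_i\neq0$. By semisimplicity, nilpotent endomorphisms therefore have
trace zero, and the \emph{trace pairing} $(u,v)\mapsto\tr(v\circ u)$ between
$\Hom(U,V)$ and $\Hom(V,U)$ is nondegenerate. Semisimplicity also implies that
a natural transformation between linear functors on $\C$ is the same as an
arbitrary family of components at the $U_i$.

\subsubsection*{Modules and bimodules}

Let $(A,m,\eta)$ be an algebra in $\C$. The left $A$-modules $(M,\rho)$ form a
right module category $\CA$ over $\C$. The $A$-bimodules $(X,\rl,\rr)$ form a
monoidal category $\CAA$ under $\ot_A$. A bimodule $X$ gives a module
endofunctor of $\CA$,
\[
  X(M):=X\ot_AM\,,\qquad X(v):=\id_X\ot_Av\,,
\]
for which we identify $X(MW)$ with $X(M)W$ for $W$ in $\C$. If $\CA$ is
semisimple, this construction is a monoidal equivalence from $\CAA$ to the
category of module endofunctors of $\CA$ (the Eilenberg--Watts theorem,
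\cite[Proposition 7.11.1]{EGNO}).

\subsubsection*{Braided induction}

Both $\alpha^+(U)$ and $\alpha^-(U)$ send $M$ to $MU$. Their module structures
$MWU\to MUW$ are $\id_M\ot c_{W,U}$ and $\id_M\ot c_{U,W}^{-1}$, respectively.
Thus $\alpha^-(V)\circ\alpha^+(U)$ sends $M$ to $MZ$, where $Z:=UV$, and has the
module structure $\id_M\ot e_W$, where
\[
  e_W:=(\id_U\ot c_{V,W}^{-1})\circ(c_{W,U}\ot\id_V)\colon\ WZ\to ZW .
\]
The isomorphisms $e_W$ are natural in $W$ and satisfy
$e_{WW'}=(e_W\ot\id)\circ(\id\ot e_{W'})$. Hence
\begin{equation}\label{slide}
  e_{W''}\circ(r\ot\id_Z)=(\id_Z\ot r)\circ(e_W\ot\id_{W'})\circ(\id_W\ot e_{W'})
  \quad\text{for all } r\colon WW'\to W''.
\end{equation}

We will take $Z=Z_{ij}:=U_iU_j^\vee$. Make $ZA$ a bimodule with right action
$\id_Z\ot m$ and left action $(\id_Z\ot m)\circ(e_A\ot\id_A)$. By \eqref{slide}
the maps $e_M\colon MZ\to ZM=ZA\ot_AM$ form an isomorphism of module functors,
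so $ZA$ is the bimodule that corresponds to
$\alpha^-(U_j^\vee)\circ\alpha^+(U_i)$.

The morphisms of right modules $ZA\to A$ are the maps $m\circ(g\ot\id_A)$ with
$g\in\Hom(Z,A)$, and those $A\to ZA$ are the maps $(\id_Z\ot m)\circ(f\ot\id_A)$
with $f\in\Hom(\one,ZA)$. They commute with the left action exactly when
\begin{align*}
  \partial g&:=m\circ\big[\,\id_A\ot g-(g\ot\id_A)\circ e_A\,\big]
     &&\in\Hom(AZ,A)\,,\\
  \bar\partial f&:=(\id_Z\ot m)\circ
     \big[\,f\ot\id_A-(e_A\ot\id_A)\circ(\id_A\ot f)\,\big]&&\in\Hom(A,ZA)
\end{align*}
vanish, respectively. For $Z=Z_{ij}$ we put
\begin{equation}\label{H}
  H_{ij}:=\ker\partial\cong\Hom_{A|A}(Z_{ij}A,A)\,,\qquad
  \bar H_{ij}:=\ker\bar\partial\cong\Hom_{A|A}(A,Z_{ij}A)\,.
\end{equation}
In terms of functors, for semisimple $\CA$ the assignment
\begin{equation}\label{phi}
  g\mapsto\varphi\,,\qquad \varphi_M:=\rho\circ(g\ot\id_M)\circ e_M\,,
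\end{equation}
identifies $H_{ij}$ with the space of morphisms of module functors from
$\alpha^-(U_j^\vee)\circ\alpha^+(U_i)$ to the identity. These are the families
$\varphi_M\in\Hom_A(MZ,M)$ that are natural in $M$ and satisfy
\begin{equation}\label{modnat}
  \varphi_{MW}=(\varphi_M\ot\id_W)\circ(\id_M\ot e_W)\,.
\end{equation}
Since $\alpha^-(U_j^\vee)$ is dual to $\alpha^-(U_j)$, it follows that
$H_{ij}\cong\Hom(\alpha^+(U_i),\alpha^-(U_j))$.

\subsubsection*{Nondegenerate algebras}

The left and the right partial trace of the product of $A$ are the morphisms
\[
  \eps:=d_A\circ(\id_{A^\vee}\ot m)\circ(\tilde b_A\ot\id_A)\,,\qquad
  \tilde\eps:=\tilde d_A\circ(m\ot\id_{A^\vee})\circ(\id_A\ot b_A)
\]
from $A$ to $\one$. Put $\omega:=\eps\circ m$. The following terminology is that
of \cite{FRS}.

\begin{defn}
The algebra $A$ is \emph{nondegenerate} if
$\iota:=(\omega\ot\id_{A^\vee})\circ(\id_A\ot b_A)\colon A\to A^\vee$ is
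invertible. A module category is \emph{nondegenerate} if it is equivalent to
$\CA$ for such an algebra.
\end{defn}

\begin{lemma}\label{L:trace}
Let $A$ and $A'$ be nondegenerate algebras. The category of $A$-$A'$-bimodules is
semisimple with finitely many simple objects, and the trace pairing is
nondegenerate on its morphism spaces. In particular, every simple bimodule has
nonzero dimension.
\end{lemma}

The algebra $\one$ is nondegenerate, so the lemma applies to $\CA$ as well as
to $\CAA$.

\begin{proof}
We first check that $\tilde\eps=\eps$ for any nondegenerate algebra. For
$a\colon\one\to A$ let $l_a$ and $r_a$ be left and right multiplication by $a$.
Associativity gives $\omega\circ(r_a\ot\id)=\omega\circ(\id\ot l_a)$, that is,
$\iota\circ r_a=l_a^\vee\circ\iota$. Hence
$\eps\circ a=\tr r_a=\tr l_a=\tilde\eps\circ a$ for all $a$. As $\C$ is
semisimple, this gives $\eps=\tilde\eps$.

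Morphisms $\hat u\colon AWA'\to AW'A'$ of free bimodules correspond bijectively
to morphisms $u\colon W\to AW'A'$ of $\C$. Given also $v\colon W'\to AWA'$, take
the partial traces of $\hat v\circ\hat u$ over $A$ on the left and over $A'$ on
the right. The result is
\[
  \tr(\hat v\circ\hat u)=\tr\big((\omega\ot\id_W\ot\omega')\circ
  (\id_A\ot v\ot\id_{A'})\circ u\big)\,.
\]
Because $\omega$ and $\omega'$ are nondegenerate,
$v\mapsto(\omega\ot\id\ot\omega')\circ(\id\ot v\ot\id)$ is a bijection onto
$\Hom(AW'A',W)$. So the trace pairing is nondegenerate on free bimodules, and
hence on their direct summands.

The free bimodule $G$ on $\bigoplus_iU_i$ is a projective generator, so the
category of bimodules is equivalent to that of finite-dimensional modules over
$R:=\End_{A|A'}(G)$. If $x$ lies in the radical of $R$, then $y\circ x$ is
nilpotent, and thus traceless, for every $y\in R$. Hence $x=0$. Therefore $R$ is
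semisimple, and every bimodule is a direct summand of a free one.
\end{proof}


\section{The block decomposition of the fusion algebra}

By section 1, and because a matrix algebra is isomorphic to its opposite,
Theorem O follows from the next statement. Indecomposability plays no role in it.

\begin{thmOp}
For every nondegenerate algebra $A$ in a modular tensor category $\C$, the
$\CC$-algebras
\[
  \F:=K_0(\CAA)\ot_{\mathbb Z}\CC\qquad\text{and}\qquad
  \E:=\bigoplus_{i,j\in I}\End_\CC(H_{ij})^{\rm op}
\]
are isomorphic.
\end{thmOp}

\subsubsection*{\boldmath An algebra morphism $\Phi\colon\F\to\E$}

Fix $Z=Z_{ij}$. Let $\varphi\in H_{ij}$, regarded as a family \eqref{phi}, and
let $X$ be a bimodule. By Lemma \ref{L:trace}, for each left module $M$ there is
a unique $\varphi^X_M\in\Hom_A(MZ,M)$ with
\begin{equation}\label{act}
  \tr\big(\varphi^X_M\circ v\big)=\tr\big(\varphi_{X(M)}\circ X(v)\big)
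  \qquad\text{for all } v\in\Hom_A(M,MZ)\,.
\end{equation}

\begin{lemma}\label{L:act}
The family $\varphi^X$ belongs to $H_{ij}$, and
$\Phi([X])\colon\varphi\mapsto\varphi^X$ defines a morphism $\Phi\colon\F\to\E$
of unital algebras.
\end{lemma}

\begin{proof}
For module morphisms $u\colon M\to N$ and $w\colon N\to MZ$, cyclicity of the
trace and naturality of $\varphi$ give
\begin{align*}
  \tr\big(u\circ\varphi^X_M\circ w\big)
  &=\tr\big(X(u)\circ\varphi_{X(M)}\circ X(w)\big)\\
  &=\tr\big(\varphi_{X(N)}\circ X((u\ot\id_Z)\circ w)\big)
   =\tr\big(\varphi^X_N\circ(u\ot\id_Z)\circ w\big)\,.
\end{align*}
So $\varphi^X$ is natural, by Lemma \ref{L:trace}.

For $v\in\Hom_A(MW,MWZ)$ let $v'\in\Hom_A(M,MZ)$ be the right partial trace over
$W$ of $(\id_M\ot e_W)\circ v$. Again by Lemma \ref{L:trace}, condition
\eqref{modnat} says that $\tr(\varphi_{MW}\circ v)=\tr(\varphi_M\circ v')$ for
all $v$. Since $X$ is a module functor we have $X(v)'=X(v')$, and therefore
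\[
  \tr\big(\varphi^X_{MW}\circ v\big)=\tr\big(\varphi_{X(M)W}\circ X(v)\big)
  =\tr\big(\varphi_{X(M)}\circ X(v')\big)=\tr\big(\varphi^X_M\circ v'\big)\,.
\]
Thus $\varphi^X$ satisfies \eqref{modnat} as well.

The endomorphism $\varphi_{X(M)}\circ X(v)$ is natural in $X$, so its trace is
additive in $X$ and depends only on $[X]$. Finally, $\varphi^A=\varphi$, and
applying \eqref{act} twice gives $(\varphi^X)^Y=\varphi^{X\ot_AY}$.
\end{proof}

\subsubsection*{Factorization of natural transformations}

The next lemma does not involve $A$, and it is the only place where modularity
is used. For $g\colon PZ\to P'$ and $f\colon Q\to ZQ'$ define a natural
transformation $\langle g,f\rangle$ by
\[
  \langle g,f\rangle_W:=(g\ot\id_{WQ'})\circ(\id_P\ot e_W\ot\id_{Q'})
  \circ(\id_{PW}\ot f)\colon\ PWQ\to P'WQ' .
\]

\begin{lemma}\label{L:fact}
For all objects $P,P',Q,Q'$ of $\C$, the assignment
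$g\ot f\mapsto\langle g,f\rangle$ is a linear isomorphism
\[
  \bigoplus_{i,j\in I}\Hom(PZ_{ij},P')\ot_\CC\Hom(Q,Z_{ij}Q')
  \;\longrightarrow\;\Nat(P\ot-\ot Q\,,\,P'\ot-\ot Q')\,.
\]
\end{lemma}

\begin{proof}
Using the dualities to replace $P'$ by $P^\vee P'$ and $Q$ by $Q\,(Q')^\vee$, we
may assume that $P=Q'=\one$. After composing with the isomorphism $c_{P',W}$, the
transformation $\langle g,f\rangle$ for $Z=UV$ becomes
\begin{equation}\label{mono}
  (\id_W\ot g)\circ(\mu_{W,U}\ot\id_V)\circ(\id_W\ot f)\colon\ WQ\to WP'.
\end{equation}
The source of our map has dimension
\[
  \sum_{i,j}\dim_\CC\Hom(U_j^\vee,U_i^\vee P')\,\dim_\CC\Hom(U_i^\vee Q,U_j^\vee)
  =\sum_i\dim_\CC\Hom(U_i^\vee Q,U_i^\vee P')\,,
\]
which is the dimension of $\Nat(-\ot Q,-\ot P')$. So it suffices to prove
surjectivity.

Call a natural transformation \emph{factorized} if it is a sum of
transformations \eqref{mono}, with arbitrary objects $U$ and $V$. Decomposing $U$
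and $V$ into simple objects shows that every factorized transformation lies in
the image. If $\tau$ is factorized, then so are its composites, on either side,
with maps of the form $\id_W\ot u$. For any object $T$ the transformations
$W\mapsto\tau_W\ot\id_T$ and $W\mapsto\tau_{WT}$ are factorized too. For the
first, replace $V$ by $VT$. For the second, replace $V$ by $TV$ and use
\[
  \mu_{WT,U}=(\id_W\ot c_{U,T})\circ(\mu_{W,U}\ot\id_T)\circ(\id_W\ot c_{T,U})\,.
\]

For $f=b_{U_i}$ and $g=\tilde d_{U_i}$, the transformation \eqref{mono} acts on
$W=U_k$ by the scalar $s_{k,i}/\dim U_k$. Since $s$ is invertible, every natural
endomorphism of $\Id_\C$ is factorized. This holds in particular for the
endomorphism $\pi$ with $\pi_{U_k}=\delta_{k,0}\,\id$.

Now let $k\in I$ and $h\in\Hom(U_kQ,U_kP')$. By the preceding two paragraphs,
\[
  \tau_W:=(\id_W\ot d_{U_k}\ot\id_{P'})\circ(\pi_{WU_k^\vee}\ot h)\circ
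  (\id_W\ot\tilde b_{U_k}\ot\id_Q)
\]
is factorized. We have $\pi_{U_lU_k^\vee}=0$ for $l\ne k$, and
$\pi_{U_kU_k^\vee}=b_{U_k}\circ\tilde d_{U_k}/\dim U_k$. The zigzag identities
then give $\tau_{U_k}=h/\dim U_k$, while $\tau_{U_l}=0$ for $l\neq k$. Such
transformations span $\Nat(-\ot Q,-\ot P')$.
\end{proof}

\subsubsection*{Endomorphisms of the identity functor}

For a bimodule $X$ let $\sigma_X:=\rl\circ(\id_A\ot\rr)\colon AXA\to X$ be the
two-sided action. For $g\colon PZ\to A$ and $f\colon Q\to ZA$ put
\[
  \Theta(g\ot f)_X:=\sigma_X\circ\langle g,f\rangle_X\colon\ PXQ\to X .
\]
The case $P=Q=\one$ provides the analogue of \eqref{model}.

\begin{lemma}\label{L:centre}
The map $\Theta$ restricts to a linear isomorphism from
$\bigoplus_{i,j\in I}H_{ij}\ot_\CC\bar H_{ij}$ onto the space
$\End(\Id_{\CAA})$ of natural endomorphisms of the identity functor of $\CAA$.
\end{lemma}

\begin{proof}
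Let $N(P,Q)$ be the space of families of $\C$-morphisms
$\theta_X\colon PXQ\to X$ that are natural with respect to bimodule morphisms.
The free bimodule functor is left adjoint to the forgetful functor, with counit
$\sigma$. Hence $\tau\mapsto(\sigma_X\circ\tau_X)_X$ is a bijection from
$\Nat(P\ot-\ot Q,A\ot-\ot A)$ to $N(P,Q)$. Its inverse is given by
$\tau_W=\theta_{AWA}\circ(\id_P\ot\eta\ot\id_W\ot\eta\ot\id_Q)$. Together with
Lemma \ref{L:fact} this shows that
\begin{equation}\label{Theta}
  \Theta\colon\ \bigoplus_{i,j\in I}\Hom(PZ_{ij},A)\ot_\CC\Hom(Q,Z_{ij}A)
  \longrightarrow N(P,Q)
\end{equation}
is bijective for all $P$ and $Q$.

The space $\End(\Id_{\CAA})$ consists of those $\theta=\Theta(t)$ in
$N(\one,\one)$ whose components commute with both actions. We have
\begin{equation}\label{comm}
\begin{aligned}
  \rl\circ(\id_A\ot\theta_X)-\theta_X\circ\rl
     &=\Theta\big((\partial\ot\id)\,t\big)_X\,,\\
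  \rr\circ(\theta_X\ot\id_A)-\theta_X\circ\rr
     &=\Theta\big((\id\ot\bar\partial)\,t\big)_X\,.
\end{aligned}
\end{equation}
To see this, take $t=g\ot f$ and insert the definitions of $\partial g$ and
$\bar\partial f$. In each line the first terms on the two sides agree by the
bimodule axioms. The second terms agree for the same reason, once $\rl$,
respectively $\rr$, has been moved past $e_X$ by \eqref{slide}.

By injectivity of \eqref{Theta} for $(P,Q)=(A,\one)$ and $(\one,A)$, it follows
that $\Theta(t)$ lies in $\End(\Id_{\CAA})$ exactly when $t$ lies in
\[
  \ker(\partial\ot\id)\cap\ker(\id\ot\bar\partial)
  =\bigoplus_{i,j\in I}H_{ij}\ot_\CC\bar H_{ij}\,.\qedhere
\]
\end{proof}

\subsubsection*{\boldmath $\Phi$ is bijective}

\begin{proof}[Proof of Theorem O\/$'$]
By Lemma \ref{L:trace}, an element $\theta$ of $\End(\Id_{\CAA})$ amounts to one
scalar for each simple bimodule, and simple bimodules have nonzero dimension.
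Hence $\theta\mapsto([X]\mapsto\tr\theta_X)$ is an isomorphism from
$\End(\Id_{\CAA})$ to the dual space $\F^*$. With Lemma \ref{L:centre} we obtain
an isomorphism
\begin{equation}\label{dual}
  \bigoplus_{i,j\in I}H_{ij}\ot_\CC\bar H_{ij}\xrightarrow{\ \cong\ }\F^*,\qquad
  g\ot f\mapsto\big([X]\mapsto\tr\Theta(g\ot f)_X\big)\,.
\end{equation}
As $\CAA$ is semisimple, \eqref{H} shows that $H_{ij}$ and $\bar H_{ij}$ have
the same dimension. So $\dim_\CC\F=\dim_\CC\E$, and it remains to prove that
$\Phi$ is injective.

Let $g\in H_{ij}$ correspond to the family $\varphi$ as in \eqref{phi}. For
$f\in\bar H_{ij}$ let $v_f\colon A\to AZ_{ij}$ be the morphism of left modules
with $v_f\circ\eta=e_A^{-1}\circ f$. Identifying $X(A)$ with $X$, we have
$X(v_f)=(\rr\ot\id)\circ(\id_X\ot(e_A^{-1}\circ f))$. Now \eqref{slide} with
$r=\rr$ gives
\[
  \varphi_X\circ X(v_f)=\rl\circ(g\ot\rr)\circ(e_X\ot\id_A)\circ(\id_X\ot f)
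  =\Theta(g\ot f)_X\,.
\]
Therefore, by \eqref{act},
\begin{equation}\label{coeff}
  \tr\Theta(g\ot f)_X=\tr\big(\varphi^X_A\circ v_f\big)\,.
\end{equation}
The right hand side is a linear function of $\Phi([X])$. In view of
\eqref{dual}, every linear form on $\F$ thus factors through $\Phi$, so $\Phi$ is
injective.
\end{proof}

With this, Theorem O is proved as well.

\subsubsection*{Fusion rules in block form}

Evaluation on $\eta$ shows that $\Theta(g\ot f)_A$ is the composite of the
bimodule morphisms $A\to Z_{ij}A\to A$ determined by $f$ and $g$. By Lemma
\ref{L:trace} we can therefore choose bases $g_\alpha$ of $H_{ij}$ and $f_\beta$
of $\bar H_{ij}$ with $\tr\Theta(g_\alpha\ot f_\beta)_A=\delta_{\alpha,\beta}$.
For the simple bimodules $X_\kappa$ put
\[
  \mathrm d_\kappa^{\,ij;\alpha\beta}:=\tr\Theta(g_\alpha\ot f_\beta)_{X_\kappa}\,.
\]
By \eqref{coeff}, $\Phi([X_\kappa])$ sends $g_\alpha$ to
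$\sum_\beta\mathrm d_\kappa^{\,ij;\alpha\beta}g_\beta$. So $\mathrm d$ is the
matrix of $\Phi$, and the multiplicity of $X_{\kappa''}$ in
$X_\kappa\ot_AX_{\kappa'}$ has the form found in \cite{FRS}:
\[
  N_{\kappa\kappa'}^{\ \ \kappa''}=\sum_{i,j\in I}\,
  \sum_{\alpha,\beta,\gamma=1}^{z_{i,j}}
  \mathrm d_\kappa^{\,ij;\alpha\beta}\,\mathrm d_{\kappa'}^{\,ij;\beta\gamma}\,
  (\mathrm d^{-1})^{\kappa''}_{ij;\alpha\gamma}\,.
\]
For $A=\one$ one has $z_{i,j}=\delta_{i,j}$ and
$\mathrm d_k^{\,ii}=s_{k,i}/\dim U_i$, and this is the Verlinde formula.


\section{Connections with other approaches}

Nothing in this section is needed for the proof. The four lemmas all have
relatives in the literature. What is new, to our knowledge, is the direct
passage from factorization to Theorem O by way of \eqref{comm}.

\subsubsection*{Subfactors and conformal field theory}

The idea of letting $\F$ act on the spaces $H_{ij}$ comes from \cite{BEK} and
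\cite{FRS}. In conformal field theory this is the action of topological defects
on bulk fields \cite{FFRS}, and in \cite{FRS} it is defined by a loop labelled by
$X$. We define an action by transposing $v\mapsto X(v)$ instead, so that
multiplicativity is just composition of functors. The trace on $\CA$ used for
this is a module trace in the sense of Schaumann \cite{Sm}, who relates such
traces to symmetric special Frobenius algebras. The semisimplicity argument in
Lemma \ref{L:trace} is the classical one for algebras with a nondegenerate trace
form. Bulk fields are described through the trace of a module category in
\cite{Ha,KH}.

Both results on which the proof in \cite{FRS} rests are consequences of
\eqref{dual} and \eqref{coeff}: bimodules are distinguished by their action on
the spaces $H_{ij}$, and there are $\sum_{i,j}z_{i,j}^2$ simple bimodules.
Moreover, the proof of Lemma \ref{L:centre} treats the two actions separately,
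so it applies unchanged to $A$-$A'$-bimodules. For nondegenerate $A$ and $A'$ it
shows that there are $\sum_{i,j}z(A)_{i,j}\,z(A')_{i,j}$ simple ones. The case
$A'=\one$ is the count $\sum_iz(A)_{i,i}$ of simple $A$-modules in
\cite[Theorem 5.18]{TFT1}; see also \cite[Remark 2.19]{Os2}.

\subsubsection*{Centres and tube algebras}

Lemma \ref{L:fact} is a form of the known factorizability of modular categories
\cite{Ly,Mu}. It corresponds to the decomposition of the morphism spaces of the
tube category in \cite[Section 5.2]{ALW} and \cite{HK}, and cutting a strand with
the projector $\pi$ is a standard device \cite[Section 3.1]{BK}. We need only an
isomorphism of vector spaces, so no product of tubes and no equivalence of
categories has to be established.

The equation $\partial g=0$ is the one by which Davydov characterizes the full
centre of an algebra \cite{Da}. Formulas for full centres of tensor products
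that are akin to Lemma \ref{L:centre} are obtained in \cite{KYZ} from the theory
of Drinfeld centres and internal Homs. In our argument the two identities
\eqref{comm} do the work that Morita invariance of the centre and induction to
the centre do in \cite{Os2,Sh}.


\begin{thebibliography}{LMWW}\small

\bibitem[ALW]{ALW} D.~Aasen, E.~Lake and K.~Walker, {\em Fermion condensation and
super pivotal categories}, {\tt arXiv:1709.01941}.

\bibitem[BEK]{BEK} J.~B\"ockenhauer, D.E.~Evans and Y.~Kawahigashi, {\em On
$\alpha$-induction, chiral generators and modular invariants for subfactors},
Commun.\ Math.\ Phys.\ 208 (1999), 429--487.

\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, Jr., {\sl Lectures on Tensor
Categories and Modular Functors} (American Mathematical Society, Providence 2001).

\bibitem[Da]{Da} A.~Davydov, {\em Centre of an algebra}, Adv.\ Math.\ 225 (2010),
319--348.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
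{\sl Tensor Categories} (American Mathematical Society, Providence 2015).

\bibitem[FFRS]{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel and C.~Schweigert,
{\em Duality and defects in rational conformal field theory}, Nucl.\ Phys.\ B 763
(2007), 354--430 {\tt [hep-th/0607247]}.

\bibitem[FRS1]{TFT1} J.~Fuchs, I.~Runkel and C.~Schweigert, {\em TFT construction
of RCFT correlators I: Partition functions}, Nucl.\ Phys.\ B 646 (2002), 353--497.

\bibitem[FRS2]{FRS} J.~Fuchs, I.~Runkel and C.~Schweigert, {\em The fusion algebra
of bimodule categories}, Appl.\ Categ.\ Structures 16 (2008), 123--140
{\tt [math/0701223]}.

\bibitem[Ha]{Ha} L.~Hardiman, {\em Extending the trace of a pivotal monoidal
functor}, {\tt arXiv:1911.09024}.

\bibitem[HK]{HK} L.~Hardiman and A.~King, {\em Decomposing the tube category},
{\tt arXiv:1806.01800}.

\bibitem[KH]{KH} A.~King and L.~Hardiman, {\em Modular invariants and NIM-reps},
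{\tt arXiv:2603.20545}.

\bibitem[KYZ]{KYZ} L.~Kong, W.~Yuan and H.~Zheng, {\em Pointed Drinfeld center
functor}, {\tt arXiv:1912.13168}.

\bibitem[LMWW]{LMWW} Z.~Liu, S.~Ming, Y.~Wang and J.~Wu, {\em Alterfold theory and
topological modular invariance}, {\tt arXiv:2412.12702}.

\bibitem[Ly]{Ly} V.~Lyubashenko, {\em Modular transformations for tensor
categories}, J.\ Pure Appl.\ Algebra 98 (1995), 279--327.

\bibitem[M\"u]{Mu} M.~M\"uger, {\em From subfactors to categories and topology II.
The quantum double of tensor categories and subfactors}, J.\ Pure Appl.\ Algebra
180 (2003), 159--219 {\tt [math/0111205]}.

\bibitem[Os1]{Os1} V.~Ostrik, {\em Module categories, weak Hopf algebras and
modular invariants}, Transform.\ Groups 8 (2003), 177--206.

\bibitem[Os2]{Os2} V.~Ostrik, {\em Pivotal fusion categories of rank 3}, Mosc.\
Math.\ J.\ 15 (2015), 373--396 {\tt [arXiv:1309.4822]}.

\bibitem[Sb]{Sb} P.~Schauenburg, {\em The monoidal center construction and
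bimodules}, J.\ Pure Appl.\ Algebra 158 (2001), 325--346.

\bibitem[Sh]{Sh} K.~Shimizu, {\em The monoidal center and the character algebra},
J.\ Pure Appl.\ Algebra 221 (2017), 2338--2371 {\tt [arXiv:1504.01178]}.

\bibitem[Sm]{Sm} G.~Schaumann, {\em Traces on module categories over fusion
categories}, J.\ Algebra 379 (2013), 382--425 {\tt [arXiv:1206.5716]}.

\end{thebibliography}

\end{document}
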